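\documentclass[reprint, amsmath, amssymb, aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact ranking of TDI combinations for all GW polarizations\\with space-based detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Space-based gravitational wave (GW) detectors can form infinitely many time-delay interferometry (TDI) combinations.
The best one for a polarization test has so far been chosen by comparing sensitivity curves case by case.
We solve this problem analytically for an equilateral constellation of arm length $L$ at all frequencies $f\le 1/(3L)$, that is, up to 40~mHz for LISA, 33~mHz for Taiji, and 577~mHz for TianQin.
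For any mixture of the six polarizations arriving at any angle $\theta$ to the detector normal, and for any ratio of optical to test-mass noise, we prove that the signal-to-noise ratios (SNRs) averaged over the rotation phase of the constellation obey $\rho_\cT\le(2\pi fL/3)\sin\theta\,\rho_\cA$.
No sky average is needed.
For linearly polarized waves and for isotropic populations, one number read from the link weights then orders all TDI combinations.
The order is independent of polarization, source, and noise, and the standard channels exchange places at exact frequencies.
For real-weight channels it also orders the Fisher matrices.
The $\cA$ and $\cE$ channels are optimal for all three missions, which corrects the recent conclusion that TianQin should use $X$ for additional polarizations.
After one link fails, a difference of two Relay channels still attains this optimum.
What does set TianQin apart is its fixed plane, which leaves exactly one measurable combination of the four non-tensor amplitudes.
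\end{abstract}

\maketitle

% =======================================
\section{Introduction}
Since the detection of GW150914~\cite{GW150914}, gravitational waves (GWs) have become a routine means of testing general relativity.
Polarization offers one of the cleanest tests, because general relativity allows two modes while a general metric theory allows six~\cite{Eardley}.
LISA~\cite{LISA}, Taiji~\cite{Taiji}, and TianQin~\cite{TianQin} will carry this test into the millihertz band.

Each mission exchanges laser light between three spacecraft (S/C), and the laser noise in the six links far exceeds the signal.
Time-delay interferometry (TDI) removes this noise by adding delayed copies of the link data~\cite{TA,AET99}.
Many combinations do so, including some that survive the loss of a link~\cite{ETA}, and their sensitivities differ.

Several studies have compared these combinations.
Prince \textit{et al.} constructed the noise-orthogonal channels $\cA,\cE,\cT$~\cite{Prince}.
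Nayak \textit{et al.} showed that, for sky-averaged tensor waves, the signal-to-noise ratio (SNR) of any combination is bounded by those of such eigenchannels, and that the best eigenchannel changes with frequency~\cite{Nayak}.
Vallisneri \textit{et al.} treated four- and five-link configurations~\cite{VCT}.
Sky-averaged responses to the additional polarizations were computed numerically in Ref.~\cite{TintoAlves} and analytically in Refs.~\cite{Zhang19,Wang21}.
More recently, Zhang derived closed-form tensor sensitivities of the second-generation combinations for equal~\cite{Zhang25} and unequal~\cite{Zhang26} arms, and Jiao \textit{et al.} recombined channels to optimize the directional response~\cite{Jiao}.

Wu, Sun, and Li~\cite{WSL} simulated the standard channels for all polarizations and all three missions.
Among the six basic channels they found $X$ best below the transfer frequency $f_*=1/(2\pi L)$, and they recommended the Relay channel $U$ after a link failure.
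Their key conclusion was that $\cA$ and $\cE$ suit LISA and Taiji, whereas TianQin should use $X$ for the additional polarizations.
In these studies the better channel is identified by evaluating curves for a chosen polarization and noise model.
To our knowledge, no ordering has been proved that holds for all sources and noise levels.

We prove such an ordering.
The main step is an inequality between the $\cT$ and $\cA$ channels that holds for each individual plane wave, with an arbitrary coherent mixture of polarizations, whenever $f\le1/(3L)$.
We combine it with an explicit form of the eigenchannel decomposition of Refs.~\cite{Prince,Nayak}.
This ranks all TDI combinations at once, gives the exact crossover frequencies, and extends the comparison from SNRs to parameter errors.
It confirms and sharpens the rule of Ref.~\cite{WSL} for the basic channels, improves on its recommendation for link failure, and excludes its conclusion for TianQin.
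All results are analytic.

The paper proceeds as follows.
Section~\ref{sec:signal} describes the wave, and Sec.~\ref{sec:detector} the response, the TDI combinations, and the noise.
Section~\ref{sec:method} defines the averaged SNR and expands it in harmonics.
Section~\ref{sec:results} gives the results, and Sec.~\ref{sec:conclusion} concludes.
The appendices contain the TDI coefficients and two proofs.
The speed of light is set to one, and the letter $c$ is reserved for a cosine.

% =======================================
\section{GW signal}\label{sec:signal}
In synchronous gauge, one Fourier component of a plane GW is
\begin{equation}
h_{ab}=H_{ab}\,e^{i(\omega t-\mathbf k\cdot\mathbf r)},\qquad H=\sum_A h_Ae^A,
\end{equation}
with $\omega=2\pi f$ and six arbitrary complex amplitudes $h_A$.
We assume only $|\mathbf k|\le\omega$, so massive modes are included.
The polarization tensors are
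\begin{equation}
\begin{aligned}
e^+&=\hat u\hat u-\hat v\hat v,& e^\times&=\hat u\hat v+\hat v\hat u,\\
e^{\rm X}&=\hat u\hat k+\hat k\hat u,& e^{\rm Y}&=\hat v\hat k+\hat k\hat v,\\
e^{\rm B}&=\hat u\hat u+\hat v\hat v,& e^{\rm L}&=\hat k\hat k .
\end{aligned}
\end{equation}
We place the constellation in the $xy$ plane and choose $\hat k=(\sin\theta,0,\cos\theta)$, $\hat u=(\cos\theta,0,-\sin\theta)$, and $\hat v=(0,1,0)$.
The arms sense only the in-plane components
\begin{equation}\label{eq:inplane}
\begin{aligned}
H_{xx}&=\cos^2\theta\,(h_++h_{\rm B})+\sin2\theta\,h_{\rm X}+\sin^2\theta\,h_{\rm L},\\
H_{yy}&=h_{\rm B}-h_+,\\
H_{xy}&=\cos\theta\,h_\times+\sin\theta\,h_{\rm Y}.
\end{aligned}
\end{equation}
We group them by their behavior under rotations of the plane,
\begin{equation}
H_0=\frac{H_{xx}+H_{yy}}2,\quad H_{\pm2}=\frac{H_{xx}-H_{yy}}4\mp\frac{iH_{xy}}2 .
\end{equation}
The following abbreviations are used throughout:
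\begin{equation}
\begin{gathered}
u=\omega L=f/f_*,\qquad q=|\mathbf k|L\sin\theta\le u,\\
c=\cos(u/2),\qquad s=\sin(u/2),\qquad y=\cos u .
\end{gathered}
\end{equation}

% =======================================
\section{Detector}\label{sec:detector}
\subsection{Detector orbit and response}
The arm lengths are $2.5\times10^6$~km for LISA, $3\times10^6$~km for Taiji, and $\sqrt3\times10^5$~km for TianQin.
We use the usual adiabatic approximation, in which the constellation is a static equilateral triangle at each instant~\cite{VCT,Zhang25}.
Unequal arms are treated in Appendix~\ref{app:unequal}.
Apart from a phase common to all links, the orbit enters through $H$, the angle $\theta$, and the rotation phase $\chi$ of the triangle in its plane.

Arm $j$ lies opposite S/C~$j$, with indices taken modulo 3.
Its outward normal has azimuth $\chi_j=\chi+2\pi j/3$, and its unit tangent $\hat n$ points counterclockwise.
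A point on the arm is labeled by $\xi\in[-\frac12,\frac12]$.
It has polar coordinates $(Lr_\xi,\chi_j+\varphi_\xi)$, where
\begin{equation}
r_\xi e^{i\varphi_\xi}=d+i\xi,\qquad d=\frac1{2\sqrt3}.
\end{equation}
All integrals over $\xi$ run over this interval.

Link $\eta_j^+$ goes from S/C~$j+1$ to S/C~$j+2$, and $\eta_j^-$ goes back.
We express the data as light travel times, since the conversion to frequency shifts cancels in every SNR.
The GW contribution is
\begin{equation}
\eta_j^{\pm}=\frac L2e^{-iu/2}\int e^{\pm iu\xi}\,\Phi(\chi_j,\xi)\,\dd\xi ,
\end{equation}
where $\Phi=\hat n\cdot H\cdot\hat n\,e^{-i\mathbf k\cdot\mathbf r}$ is
\begin{equation}\label{eq:Phi}
\Phi(\chi,\xi)=\left(H_0-H_2e^{2i\chi}-H_{-2}e^{-2i\chi}\right)e^{-iqr_\xi\cos(\chi+\varphi_\xi)} .
\end{equation}
We work with the sum and difference on each arm,
$\eta_j^{\rm s,a}=e^{iu/2}(\eta_j^+\pm\eta_j^-)$.
Their signals are
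\begin{equation}\label{eq:sa}
\eta_j^{\rm s}=L\!\int\!\cos(u\xi)\,\Phi\,\dd\xi,\qquad
\eta_j^{\rm a}=iL\!\int\!\sin(u\xi)\,\Phi\,\dd\xi .
\end{equation}

\subsection{Time-delay interferometry}
Let $p_j$ be the laser noise of S/C~$j$ and let $D=e^{-iu}$.
Link $\eta_j^+$ contains $Dp_{j+1}-p_{j+2}$, and $\eta_j^-$ contains $Dp_{j+2}-p_{j+1}$.
The laser terms of the sum and difference are therefore
\begin{equation}\label{eq:laser}
\eta_j^{\rm s}=-2is\,(p_{j+1}+p_{j+2}),\quad \eta_j^{\rm a}=2c\,(p_{j+1}-p_{j+2}).
\end{equation}
At a given frequency, a TDI combination of any generation reduces to a sum
$O=\sum_j(\sigma_j\eta_j^{\rm s}+\delta_j\eta_j^{\rm a})$
in which these terms cancel.
An overall filter does not affect its SNR.
We exclude the isolated frequencies with $s=0$.

\begin{lemma}\label{lem:param}
The TDI combinations are exactly those with
\begin{equation}\label{eq:param}
\delta_j=\tau+sz_j,\qquad \sigma_j=-ic\,(z_{j+1}-z_{j+2}),
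\end{equation}
where $\tau\in\mathbb C$, $z\in\mathbb C^3$, and $z_1+z_2+z_3=0$.
\end{lemma}
\begin{proof}
The coefficient of $p_j$ vanishes if and only if $c(\delta_{j+2}-\delta_{j+1})=is(\sigma_{j+1}+\sigma_{j+2})$.
Summing over $j$ gives $\sum_j\sigma_j=0$, so the conditions become $is\sigma_j=c(\delta_{j+1}-\delta_{j+2})$.
Any $\delta$ can be written uniquely as $\tau+sz$, and the conditions then fix $\sigma$.
\end{proof}

We define the \textit{mixing ratio} of $O$ as
\begin{equation}\label{eq:kappa}
\kappa=\frac{3|\tau|^2}{|z|^2}
=\frac{c^2\,\big|\sum_j(g_j^+-g_j^-)\big|^2}{\sum_j|g_j^++g_j^-|^2}\in[0,\infty].
\end{equation}
Here $g_j^\pm\propto\sigma_j\pm\delta_j$ is the weight of $\eta_j^\pm$ in $O$, and the second form holds for $c\neq0$.
Table~\ref{tab:kappa} lists $\kappa$ for the Michelson ($X$), Relay ($U$), Beacon ($P$), Monitor ($E$), Sagnac ($\alpha$), and fully symmetric ($\zeta$) combinations.
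It also includes
\begin{equation}
\cA=\frac{Z-X}{\sqrt2},\quad \cE=\frac{X-2Y+Z}{\sqrt6},\quad \cT=\frac{X+Y+Z}{\sqrt3}.
\end{equation}

\begin{table*}[t]
\caption{Parameters of the standard combinations, up to an overall filter. They are derived in Appendix~\ref{app:tdi}.}\label{tab:kappa}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Channel & Omitted links & $z$ & $\tau$ & $\kappa$\\
\colrule
$\cA,\ \cE$ & none & real & $0$ & $0$\\
$X$ & $\eta_1^+,\eta_1^-$ & $(-2,1,1)$ & $2s$ & $1-y$\\
$U$ & $\eta_2^+,\eta_3^+$ & $(2s,\,-s-3ic,\,-s+3ic)$ & $-(1+2y)$ & $(1+2y)^2/(4+2y)$\\
$P$ & $\eta_2^+,\eta_3^-$ & $(-2,1,1)$ & $-s+3ic$ & $(5+4y)/2$\\
$E$ & $\eta_2^-,\eta_3^+$ & $(-2,1,1)$ & $-s-3ic$ & $(5+4y)/2$\\
$\alpha$ & none & $(-2,1,1)$ & $-(1+2y)/(2s)$ & $(1+2y)^2/(4-4y)$\\
$\zeta,\ \cT$ & none & $0$ & $1$ & $\infty$
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Noise and sensitivity}
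Each link carries independent optical metrology noise with power spectral density (PSD) $S_o(f)$.
It also carries the noise of the local test mass and the delayed noise of the distant one, each with PSD $S_a(f)$.
We leave the functions $S_o$ and $S_a$ arbitrary.
The six variables $\eta_j^{\rm s},\eta_j^{\rm a}$ then have uncorrelated noises with PSDs $2N_{\rm s}$ and $2N_{\rm a}$, where
\begin{equation}
N_{\rm s}=S_o+4c^2S_a,\qquad N_{\rm a}=S_o+4s^2S_a .
\end{equation}
We assume that both are positive.
Equation~(\ref{eq:param}) gives $|\sigma|^2=3c^2|z|^2$ and $|\delta|^2=3|\tau|^2+s^2|z|^2$.
The noise PSD of $O$ is thus
\begin{equation}\label{eq:noise}
\begin{gathered}
\mathcal N_O=2\left(N_\cA|z|^2+3N_\cT|\tau|^2\right),\\
N_\cA=3c^2N_{\rm s}+s^2N_{\rm a},\qquad N_\cT=N_{\rm a}.
\end{gathered}
\end{equation}

% =======================================
\section{Methodology}\label{sec:method}
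We compare channels through the squared SNR per unit frequency,
\begin{equation}
\rho_O^2(f)=\frac4{\mathcal N_O}\int_0^{2\pi}|O^{\rm GW}|^2\,\frac{\dd\chi}{2\pi}.
\end{equation}
The total squared SNR is $\int\rho_O^2\,\dd f$.
The average over $\chi$ covers three situations.
\begin{enumerate}
\item A slowly evolving source observed by TianQin, which turns in a fixed plane about every 3.6 days. The average is then realized by that single source.
\item Any source observed by any of the missions, averaged over the initial rotation phase.
\item An isotropic population or background. Its distribution is invariant under rotations about the normal, so the usual sky-averaged sensitivity curves are a special case.
\end{enumerate}
For a population, $\rho_O^2$ is also averaged over its members.

To evaluate the average we expand the signal in harmonics of $\chi$.
Related selection rules from the threefold symmetry are known for anisotropic backgrounds~\cite{KudohTaruya}.
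Define the real numbers
\begin{equation}\label{eq:CS}
\begin{aligned}
C_l&=\int\cos(u\xi)\,J_l(qr_\xi)\cos(l\varphi_\xi)\,\dd\xi,\\
S_l&=\int\sin(u\xi)\,J_l(qr_\xi)\sin(l\varphi_\xi)\,\dd\xi .
\end{aligned}
\end{equation}
They satisfy $C_{-l}=(-1)^lC_l$ and $S_{-l}=-(-1)^lS_l$.
Set
\begin{equation}
\begin{aligned}
\mathcal C_m&=H_0C_m+H_2C_{m-2}+H_{-2}C_{m+2},\\
\mathcal S_m&=H_0S_m+H_2S_{m-2}+H_{-2}S_{m+2}.
\end{aligned}
\end{equation}
We insert $e^{-ix\cos\psi}=\sum_l(-i)^lJ_l(x)e^{il\psi}$ into Eq.~(\ref{eq:Phi}).
Since $r_\xi$ is even and $\varphi_\xi$ is odd in $\xi$, Eq.~(\ref{eq:sa}) becomes
\begin{equation}
(\eta_j^{\rm s},\eta_j^{\rm a})=L\sum_m(-i)^me^{im\chi_j}\,(\mathcal C_m,-\mathcal S_m).
\end{equation}

Let $\hat z_\pm=\sum_jz_je^{\pm2\pi ij/3}$, so that $|\hat z_+|^2+|\hat z_-|^2=3|z|^2$.
For $m\equiv\pm1\pmod3$, Eq.~(\ref{eq:param}) gives
\[
\sum_j(\sigma_j,\delta_j)\,e^{2\pi imj/3}=(\mp\sqrt3c,\ s)\,\hat z_\pm .
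\]
For $m\equiv0$ the same sum is $(0,3\tau)$.
The coefficient of $L(-i)^me^{im\chi}$ in $O^{\rm GW}$ is therefore $-3\tau\mathcal S_m$ for $m\equiv0$, and $\mp\hat z_\pm b_m$ for $m\equiv\pm1$, where
\begin{equation}\label{eq:b}
b_m=\sqrt3\,c\,\mathcal C_m\pm s\,\mathcal S_m\qquad(m\equiv\pm1).
\end{equation}
Parseval's identity now gives
\begin{equation}\label{eq:parseval}
\rho_O^2=\frac{2L^2\left(|\hat z_+|^2B_++|\hat z_-|^2B_-+9|\tau|^2B_0\right)}{N_\cA|z|^2+3N_\cT|\tau|^2},
\end{equation}
with $B_\pm=\sum_{m\equiv\pm1}|b_m|^2$ and $B_0=\sum_{m\equiv0}|\mathcal S_m|^2$.

Writing $B=B_++B_-$, we obtain in particular
\begin{equation}\label{eq:rhoAT}
\rho_\cA^2=\rho_\cE^2=\frac{3L^2B}{N_\cA},\qquad \rho_\cT^2=\frac{6L^2B_0}{N_\cT}.
\end{equation}
The two circular channels $\cA\pm i\cE$ have $\tau=0$ and one vanishing $\hat z$.
We denote their values by $\rho_\pm^2=6L^2B_\pm/N_\cA$.

We call a signal \textit{balanced} if $\rho_+=\rho_-$.
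The symmetries of $C_l$ and $S_l$ imply
\begin{equation}\label{eq:mirror}
b_{-m}(H_0,H_2,H_{-2})=(-1)^m\,b_m(H_0,H_{-2},H_2),
\end{equation}
so exchanging $H_2$ and $H_{-2}$ exchanges $B_+$ and $B_-$.
If $H$ is real up to a phase, this exchange amounts to complex conjugation.
Every linearly polarized wave is therefore balanced, including each of the six basis modes.
A rotation by $\pi$ about the $x$ axis makes the same exchange and preserves $q$, so every isotropic population is balanced too.

% =======================================
\section{Results}\label{sec:results}
\subsection{Constraints on polarization}
We first reduce the comparison of any two channels to the sign of $\rho_\cA^2-\rho_\cT^2$.

\begin{theorem}\label{thm:mean}
For every TDI combination and every polarization content,
\begin{equation}\label{eq:mean}
\rho_O^2=(1-w)\Big[\rho_\cA^2+\frac\beta2(\rho_+^2-\rho_-^2)\Big]+w\,\rho_\cT^2,
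\end{equation}
where
\begin{equation}
w=\frac{\kappa N_\cT}{N_\cA+\kappa N_\cT},\qquad
\beta=\frac{|\hat z_+|^2-|\hat z_-|^2}{3|z|^2},
\end{equation}
and $w=1$, $\beta=0$ if $z=0$.
If the signal is balanced or $\beta=0$, then
\begin{equation}\label{eq:mean2}
\rho_O^2=\rho_\cA^2-w\,(\rho_\cA^2-\rho_\cT^2).
\end{equation}
\end{theorem}
\begin{proof}
Substitute Eq.~(\ref{eq:rhoAT}) and $|\hat z_\pm|^2=\frac32|z|^2(1\pm\beta)$ into Eq.~(\ref{eq:parseval}).
\end{proof}

We have $\beta=0$ whenever $z$ is real up to a common factor, and we call such channels \textit{real-weight} channels.
They include every entry of Table~\ref{tab:kappa} except $U$.
The mirror image of $U$ has the opposite $\beta$, so Eq.~(\ref{eq:mean2}) always holds for the mean of the two.

The weight $w$ increases with $\kappa$, and $\kappa$ depends on neither the source nor the noise.
At each frequency, channels obeying Eq.~(\ref{eq:mean2}) can therefore be ranked in only two ways, unless all of them tie.
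Smaller $\kappa$ is better if $\rho_\cA>\rho_\cT$, and the whole order is reversed if $\rho_\cA<\rho_\cT$.

For the standard channels, Table~\ref{tab:kappa} gives
\begin{equation}\label{eq:diffs}
\begin{aligned}
\kappa_U-\kappa_X&=\frac{3(2y^2+2y-1)}{2(2+y)},\\
\kappa_P-\kappa_U&=\frac{9(1+y)}{2(2+y)},\qquad
\kappa_P-\kappa_X=\frac{3(1+2y)}2,\\
\kappa_\alpha-\kappa_X&=\frac{3(4y-1)}{4(1-y)},\\
\kappa_\alpha-\kappa_U&=\frac{3y(1+2y)^2}{4(1-y)(2+y)},\\
\kappa_\alpha-\kappa_P&=\frac{3(4y^2+2y-3)}{4(1-y)}.
\end{aligned}
\end{equation}
The zeros of these expressions are crossover frequencies shared by all polarizations.
It remains to decide which of the two orders applies.

\subsection{The $\mathcal{AET}$ channels}
The $\cT$ channel is known to be weak for sky-averaged waves as $f\to0$.
Our main result is a bound that holds for every individual wave and extends beyond twice the transfer frequency.

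\begin{theorem}\label{thm:main}
Let $0<u\le2\pi/3$, that is, $f\le1/(3L)$.
For every direction, every complex polarization tensor $H$, every $|\mathbf k|\le\omega$, and all noise spectra $S_o,S_a$,
\begin{equation}\label{eq:main}
\rho_\cT\le\frac q3\,\rho_\cA\le\frac{u\sin\theta}{3}\,\rho_\cA .
\end{equation}
In particular, $\rho_\cT^2\le0.49\,\rho_\cA^2$ for every source and every population.
\end{theorem}

The proof is in Appendix~\ref{app:proof}.
The difficulty is that different polarizations can interfere destructively in $\cA$ and $\cE$.
We show that they cannot do so in the four harmonics $m=\pm1,\pm2$ at once, and that these four control the whole $\cT$ signal.

Neither the form of the bound nor its range can be changed much.
For $S_o=0$, $H_0=0$, and $u\to0$, Eq.~(\ref{eq:CS}) gives $C_0\to1$ and $S_1\simeq uq/24$, while $N_\cA/N_\cT\simeq12/u^2$.
Then $\rho_\cT^2/\rho_\cA^2\simeq q^2/72$, so the power of $q$ is optimal.
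At $u=\pi$ we have $b_m=\pm\mathcal S_m$ and $N_\cA=N_\cT$.
Choosing $H_2=H_{-2}=-H_0$ cancels the leading term of $b_{\pm1}$, so $B=O(q^4)$ as $q\to0$, while $B_0$ is of order $q^2$.
The ratio $\rho_\cT/\rho_\cA$ is thus unbounded at $f=1/(2L)$.

Theorems~\ref{thm:mean} and \ref{thm:main} together solve the selection problem for $f\le1/(3L)$.
\begin{enumerate}
\item For a balanced signal with $\rho_\cA\ne0$, the SNR is a strictly decreasing function of $\kappa$ over all TDI combinations. The optimal channels are exactly those with $\tau=0$, among them $\cA$ and $\cE$.
\item For an unbalanced signal, the same order holds among real-weight channels. The optimum over all combinations is the better of $\cA\pm i\cE$, which gains at most a factor of 2 in $\rho^2$ over $\cA$.
\end{enumerate}
Table~\ref{tab:rank} gives the resulting order, using Eq.~(\ref{eq:diffs}).
The rule that $X$ is the best basic channel below $f_*$~\cite{WSL} holds up to exactly
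\begin{equation}
f=f_*\arccos\frac{\sqrt3-1}{2}\simeq1.196\,f_* .
\end{equation}
Any other combination can be placed in the table by evaluating Eq.~(\ref{eq:kappa}), with no sky integration.

\begin{table*}[t]
\caption{Order of the standard channels by SNR for every balanced signal and all noise spectra $S_o,S_a$. Each row applies from the end of the previous row to the listed end point. The first row starts at $f=0$.}\label{tab:rank}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Order inside the interval & $\cos u$ at end & $f/f_*$ & LISA (mHz) & Taiji (mHz) & TianQin (mHz)\\
\colrule
$\cA=\cE>X>U>P=E>\alpha>\zeta=\cT$ & $(\sqrt{13}-1)/4$ & 0.861 & 16.4 & 13.7 & 237\\
$\cA=\cE>X>U>\alpha>P=E>\zeta=\cT$ & $(\sqrt3-1)/2$ & 1.196 & 22.8 & 19.0 & 329\\
$\cA=\cE>U>X>\alpha>P=E>\zeta=\cT$ & $1/4$ & 1.318 & 25.2 & 21.0 & 363\\
$\cA=\cE>U>\alpha>X>P=E>\zeta=\cT$ & $0$ & 1.571 & 30.0 & 25.0 & 433\\
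$\cA=\cE>\alpha>U>X>P=E>\zeta=\cT$ & $-1/2$ & 2.094 & 40.0 & 33.3 & 577
\end{tabular}
\end{ruledtabular}
\end{table*}

We now turn to the conclusion of Ref.~\cite{WSL} for TianQin.
Since $X$ is a real-weight channel, any signal obeys
\begin{equation}\label{eq:XA}
\int(\rho_X^2-\rho_\cA^2)\,\dd f=\int w_X\,(\rho_\cT^2-\rho_\cA^2)\,\dd f .
\end{equation}
For TianQin the right side is negative for every nonzero signal below 577~mHz, which covers the massive binaries of that study.
At any frequency it is at most $\int\rho_\cT^2\,\dd f$, which that study finds to be negligible for TianQin.
Hence $X$ cannot have a marked advantage over $\cA$ and $\cE$ in the breathing mode, the longitudinal mode, or any other mode.
Appendix~\ref{app:unequal} shows that, for $f\le1/(3L)$, a relative mismatch $\epsilon$ of arms or noises changes these sky-averaged SNRs only by $O(\epsilon)$.
The averages in Ref.~\cite{WSL} use 100 random sources.
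Such a sample is not rotation invariant, which may explain the discrepancy, but we have not tested this.

Above $1/(3L)$, Theorem~\ref{thm:mean} still holds.
For balanced signals the best channel takes the better of $\cA$ and $\cT$ at each frequency, as Ref.~\cite{Nayak} found for tensor waves.
A broadband channel such as $\alpha$ may beat $\cA$ and $\cT$ separately, as reported for vector modes in Ref.~\cite{WSL}.
It can never beat this switched channel.

\subsection{Detection capability}
\textit{Parameter errors.}
A larger SNR need not imply smaller errors, because parameters can be degenerate.
Here it does, since Theorem~\ref{thm:main} holds for every $H$.
Consider any real parameters that enter $H(f)$ but not $\mathbf k$, such as polarization amplitudes, masses, or post-Einsteinian coefficients.
Let $\mathsf M_O$ be their Fisher matrix in channel $O$, averaged over $\chi$.
For any real vector $v$, the number $v^{\mathsf T}\mathsf M_Ov$ is the squared SNR of the wave $v\cdot\partial H$.
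For real-weight channels and a band below $1/(3L)$, it follows that
\begin{equation}
\kappa_O\le\kappa_{O'}\ \text{on the band}\quad\Longrightarrow\quad \mathsf M_O\succeq\mathsf M_{O'} .
\end{equation}
When the matrices are invertible, $\mathsf M_O^{-1}\preceq\mathsf M_{O'}^{-1}$.
Every marginalized error computed from them is then ordered in the same way.
In particular, $X$ gives no smaller error than $\cA$ on any such parameter.

\textit{Link failure.}
If two links are lost, the surviving combination is $X$, $U$, $P$, or $E$, up to relabeling and reflection.
Table~\ref{tab:rank} therefore ranks the double failures as well.
If only one link is lost, one can do better than any of these four.

\begin{proposition}\label{prop:five}
Suppose that one link is lost and the signal is balanced.
Let $\mathcal F$ be the difference of the two cyclically related Relay channels that omit this link.
Then $\rho_{\mathcal F}=\rho_\cA$ at every frequency.
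For $f\le1/(3L)$, no single combination of all six links does better.
The total squared SNR of the five links is
\begin{equation}\label{eq:five}
\rho_5^2=\frac23\rho_6^2+\frac{4y(1+y)S_a}{3\left[(2+y)S_o+4S_a\right]}\,(\rho_\cA^2-\rho_\cT^2),
\end{equation}
where $\rho_6^2=2\rho_\cA^2+\rho_\cT^2$ is the six-link value.
\end{proposition}
\begin{proof}
By symmetry we may take the lost link to be $\eta_1^+$.
The two Relay channels have the same $\tau$ and different $z$, so $\mathcal F$ is nonzero and has $\kappa=0$.
The first two claims follow from Theorems~\ref{thm:mean} and \ref{thm:main}.

The five-link combinations are those with $\tau=-sz_1+ic(z_2-z_3)$.
Thus $z_{\mathcal F}\propto(2c,-c-is,-c+is)$.
A second solution $\mathcal G$ has $z=(2s,-s+3ic,-s-3ic)$ and $\tau=-2(2+y)$, so that $\kappa_{\mathcal G}=2(2+y)$.
The two vectors $z$ are orthogonal and $\tau_{\mathcal F}=0$, so by Eq.~(\ref{eq:noise}) the two noises are uncorrelated.
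Hence $\rho_5^2=2\rho_\cA^2-w_{\mathcal G}(\rho_\cA^2-\rho_\cT^2)$.
Using $N_\cA+\kappa_{\mathcal G}N_\cT=3[(2+y)S_o+4S_a]$ gives Eq.~(\ref{eq:five}).
\end{proof}

The combination $\mathcal F$ itself is not new.
The five-link variable $A^{(1)}$ of Ref.~\cite{VCT} has a noise PSD proportional to $N_\cA$ and equals $\mathcal F$ up to a filter.
The new statement is its optimality for every polarization.
It can be built directly from second-generation Relay variables~\cite{TDM}.

The gain is appreciable when optical noise dominates.
For $S_a=0$ and $u\ll1$ we have $w_U\simeq1/3$, so $\rho_{\mathcal F}^2\simeq\frac32\rho_U^2$.
At $f=1.196f_*$ we have $w_X=w_U=0.211$, and Theorem~\ref{thm:main} guarantees a gain of at least 21\% in $\rho^2$ over both $X$ and $U$.
Equation~(\ref{eq:five}) also shows that, for any noise spectra, five links retain at least two thirds of the squared SNR when $f\le1/(4L)$.

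\textit{Measurable polarizations.}
TianQin does differ from the heliocentric missions, but the difference lies in what can be measured.
Earlier work examined how detector motion helps a single constellation separate polarizations~\cite{ZGLZ,XTW}.
For a fixed plane the answer is exact.

\begin{proposition}\label{prop:nu}
Let the detector plane be fixed, let $\cos\theta\ne0$, and let $h_+,h_\times$ be unknown.
At every frequency, the data constrain the other four amplitudes only through
\begin{equation}
\nu=2\cos^2\theta\,h_{\rm B}+\sin2\theta\,h_{\rm X}+\sin^2\theta\,h_{\rm L}.
\end{equation}
For a monochromatic source observed over whole turns, $\nu$ is measurable if $q>0$ and $u\le2\pi/3$.
For $|\mathbf k|=\omega$ and $u\to0$, the three-channel SNR left after subtracting the best-fitting tensor wave is
\begin{equation}\label{eq:nu}
\rho_\nu=\frac{u\sin\theta}{2\sqrt3\,(1+\cos^2\theta)}\,\rho_\perp\,[1+O(u)],
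\end{equation}
where $\rho_\perp$ is the three-channel SNR of a face-on plus-polarized wave of amplitude $|\nu|$.
\end{proposition}
\begin{proof}
By Eq.~(\ref{eq:inplane}),
\[
\nu=H_{xx}+\cos^2\theta\,H_{yy}=(1+\cos^2\theta)H_0+\sin^2\theta\,(H_2+H_{-2}).
\]
Tensor waves fill exactly the subspace $\nu=0$ of in-plane tensors, which proves the first claim.
By Eq.~(\ref{eq:inverse}) below, $B$ is positive definite in $(H_0,H_{\pm2})$ when $q>0$, which proves the second.

For the last claim we minimize $\rho_6^2$ at fixed $\nu$.
By Theorem~\ref{thm:main}, $\rho_6^2=(6L^2B/N_\cA)[1+O(u^2)]$.
Use $\lambda=qd$ and $\Gamma$ from Appendix~\ref{app:proof}.
The choice $H_{\pm2}=0$ gives
\begin{equation}\label{eq:Bmin}
B=\frac{\Gamma^2\lambda^2|\nu|^2}{2(1+\cos^2\theta)^2}\,[1+O(u^2)].
\end{equation}
At the minimum, Eq.~(\ref{eq:inverse}) therefore forces $H_{\pm2}=O(u)|\nu|$.
Then $H_0=\nu/(1+\cos^2\theta)+O(u)|\nu|$ and $|b_{\pm1}|=\frac12\Gamma\lambda|H_0|[1+O(u)]$.
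These two harmonics alone reproduce Eq.~(\ref{eq:Bmin}) to relative order $u$.
The face-on wave has $B=\Gamma^2|\nu|^2/2$, and the ratio gives Eq.~(\ref{eq:nu}).
\end{proof}

For TianQin at 6~mHz, the prefactor in Eq.~(\ref{eq:nu}) is below $0.007$.
The raw SNR of an additional mode thus greatly overstates its measurability when it shares a frequency with unknown tensor modes.
The planes of LISA and Taiji precess instead.
A quadratic form in three variables that vanishes on three distinct planes is zero.
By Eq.~(\ref{eq:inverse}), their phase-averaged Fisher matrix for a year-long monochromatic source with $f\le1/(3L)$ is therefore positive definite on all six amplitudes.

\subsection{Results for SGWB}
An isotropic stochastic GW background (SGWB) of any polarization is balanced.
Its idealized autocorrelation SNR in channel $O$ satisfies~\cite{WSL}
\begin{equation}
{\rm SNR}^2=T_{\rm obs}\int\frac{\Omega_{\rm GW}^2}{\Omega_{n,O}^2}\,\dd f ,
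\end{equation}
where $\Omega_{\rm GW}/\Omega_{n,O}$ equals $\rho_O^2(f)$ times a factor common to all channels.
Any order in Table~\ref{tab:rank} that holds across the analysis band therefore holds for every spectral shape.
It also holds for the power-law integrated sensitivity curves~\cite{ThraneRomano}.
Adding a sky-averaged confusion foreground to the tensor curves raises every $\Omega_{n,O}$ by the same amount and preserves the order.

For TianQin, $X$ thus beats $U$ for every phase-transition spectrum analyzed below 329~mHz.
Reference~\cite{WSL} reports the opposite for peak frequencies below 1~mHz.
With its noise model, $w_U-w_X\simeq2\times10^{-4}$ at 1~mHz, so the two channels are nearly tied there and a small numerical error can reverse them.

% =======================================
\section{Conclusion}\label{sec:conclusion}
We have ranked all TDI combinations for all six GW polarizations at frequencies $f\le1/(3L)$.
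The ranking rests on the inequality $\rho_\cT\le(q/3)\rho_\cA$, which holds for each plane wave and for any ratio of the two instrumental noises.
For balanced signals, the mixing ratio $\kappa$ alone fixes the order, and Table~\ref{tab:rank} lists every crossover among the standard channels.
For real-weight channels the same order applies to the Fisher matrices.

The best channel is the same for LISA, Taiji, and TianQin.
For balanced signals it is $\cA$ or $\cE$, and after one link failure a difference of two Relay channels is equally good.
TianQin is distinguished by its fixed plane.
With unknown tensor amplitudes it can measure only one non-tensor combination, with an SNR suppressed by $f/f_*$.

Some questions remain open.
Above $1/(3L)$ we have reduced the ranking to the sign of $\rho_\cA^2-\rho_\cT^2$, but we have not determined that sign.
For isotropic populations it can be evaluated from the closed forms of Refs.~\cite{Wang21,Zhang25}.
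Our unequal-arm bound has no explicit constant, and we neglect S/C motion during light propagation.
Removing these restrictions would complete the comparison over the full band of each mission.

\appendix
% =======================================
\section{TDI combinations}\label{app:tdi}
By Eq.~(\ref{eq:param}), link $\eta_j^\pm$ is absent from $O$ exactly when
\begin{equation}\label{eq:absent}
\tau+sz_j\mp ic\,(z_{j+1}-z_{j+2})=0 .
\end{equation}
The entries of Table~\ref{tab:kappa} follow.
\begin{enumerate}
\item \textit{Michelson.} Omitting $\eta_1^\pm$ gives $z_2=z_3$ for $c\neq0$, and $\tau=-sz_1$. The case $c=0$ follows by continuity.
\item \textit{Relay.} Omit $\eta_2^+$ and $\eta_3^+$. The difference of the two conditions is $s(z_2-z_3)+3icz_1=0$, which fixes $z$. Their sum gives $\tau=s^2-3c^2=-(1+2y)$. Also $|z|^2=6(2+y)$.
\item \textit{Beacon and Monitor.} Omit $\eta_2^+$ and $\eta_3^-$. The difference of the conditions is $(s+ic)(z_2-z_3)=0$. With $z=(-2,1,1)$ we get $\tau=-s+3ic$ and $|\tau|^2=5+4y$. Reversing both links conjugates $\tau$.
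\item \textit{Sagnac.} The combination
\[
\alpha=\eta_2^++D\eta_1^++D^2\eta_3^+-\eta_3^--D\eta_1^--D^2\eta_2^-
\]
has $\delta\propto(1,y,y)$. This corresponds to $\tau=(1+2y)/3$ and $z=\frac23s\,(2,-1,-1)$, which we rescale in the table.
\item \textit{Fully symmetric.} The combination $\zeta\propto\sum_j\eta_j^{\rm a}$ has $z=0$.
\end{enumerate}
Cyclic permutation shifts $z$ and preserves $\tau$.
Hence $\cA$ and $\cE$ have $\tau=0$ and real orthogonal vectors $z$ of equal norm, while $\cT$ has $z=0$.
In the static limit, the second-generation versions differ from these by overall filters~\cite{VCT,Zhang25}.

% =======================================
\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}
\textit{Step 1: notation.}
Let $\lambda=qd$, so that $q^2=12\lambda^2$.
Since $q\le2\pi/3$, we have $\lambda<0.605$ and $\lambda^2<0.366$.
Also $r_\xi^2\le1/3$, so $qr_\xi\le2\lambda<1.21$.

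For $l\ge0$ write $J_l(x)=(x/2)^l\Lambda_l(x)/l!$.
On $[0,1.21]$ the power series of $\Lambda_l$ alternates with decreasing terms, so
\begin{equation}
0<1-\frac{x^2}{4(l+1)}\le\Lambda_l(x)\le1 .
\end{equation}
Moreover $\Lambda_l'=-x\Lambda_{l+1}/(2l+2)\le0$.
The integrands in Eq.~(\ref{eq:CS}) contain the real and imaginary parts of
\begin{equation}
J_l(qr_\xi)e^{il\varphi_\xi}=\frac{(q/2)^l}{l!}\,(d+i\xi)^l\,\Lambda_l(qr_\xi).
\end{equation}

Define
\begin{equation}
\begin{aligned}
K&=\int\cos(u\xi)\,\dd\xi=\frac{2s}u,\\
I&=\int\xi\sin(u\xi)\,\dd\xi=\frac Ku\Big(1-\frac u2\cot\frac u2\Big),
\end{aligned}
\end{equation}
and set $\Gamma=\sqrt3cK$ and $a=qI/2$.
The function $(1-x\cot x)/x^2$ has nonnegative Taylor coefficients and is below $0.3606$ at $x=\pi/3$.
Therefore
\begin{equation}\label{eq:IK}
\frac IK\le0.0902\,u,\qquad \frac{sa}\Gamma=\lambda\tan\frac u2\,\frac IK\le0.328\,\lambda .
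\end{equation}

\textit{Step 2: bounds on $S_l$ and $C_l$.}
For $l=1,2,3$, the imaginary part of $(d+i\xi)^l$ is $\xi$, $2d\xi$, and $\xi(\frac14-\xi^2)$, respectively.
In general its modulus is at most $l\,r_\xi^{l-1}|\xi|$.
Since $\xi\sin(u\xi)\ge0$,
\begin{equation}\label{eq:Sb}
\begin{gathered}
0\le S_1\le a,\quad 0\le S_2\le\frac{a\lambda}2,\quad 0\le S_3\le\frac{a\lambda^2}8,\\
|S_l|\le\frac{a\lambda^{l-1}}{(l-1)!}\qquad(l\ge4).
\end{gathered}
\end{equation}

The function $\cos(u\xi)/K$ is a probability density that decreases with $|\xi|$.
The mean of $r_\xi^2$ under it is therefore at most the uniform mean, $d^2+\frac1{12}=\frac16$.
This gives
\begin{equation}\label{eq:Cb}
\begin{gathered}
\frac{C_0}K\ge1-\frac{\lambda^2}2,\qquad
\frac\lambda2\Big(1-\frac{\lambda^2}4\Big)\le\frac{C_1}K\le\frac\lambda2,\\
0\le\frac{C_2}K\le\frac{\lambda^2}8,\qquad
\frac{|C_3|}K\le\frac{\lambda^3}{12},\qquad
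\frac{|C_4|}K\le\frac{\lambda^4}{48}.
\end{gathered}
\end{equation}
For $C_3$ and $C_4$ we used $r_\xi^3\le r_\xi^2/\sqrt3$ and $r_\xi^4\le r_\xi^2/3$.
The sign of $C_2$ follows from Chebyshev's integral inequality.
Indeed, $\cos(u\xi)\Lambda_2(qr_\xi)$ and $d^2-\xi^2$ both decrease with $|\xi|$, and the latter integrates to zero.

\textit{Step 3: lower bound on $B$.}
From Eq.~(\ref{eq:b}),
\begin{equation}
\begin{aligned}
\frac{b_1}\Gamma={}&\Big(\frac{C_1}K+\frac{sS_1}\Gamma\Big)H_0-\Big(\frac{C_1}K-\frac{sS_1}\Gamma\Big)H_2\\
&+\Big(\frac{C_3}K+\frac{sS_3}\Gamma\Big)H_{-2},\\
\frac{b_2}\Gamma={}&\frac{C_0}KH_2+\Big(\frac{C_2}K-\frac{sS_2}\Gamma\Big)H_0\\
&+\Big(\frac{C_4}K-\frac{sS_4}\Gamma\Big)H_{-2}.
\end{aligned}
\end{equation}
We bound the coefficients with Eqs.~(\ref{eq:IK})--(\ref{eq:Cb}), noting that a difference of two nonnegative numbers is at most the larger in modulus.
\begin{itemize}
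\item In $b_1/\Gamma$, the first coefficient is at least $0.454\lambda$. The second has modulus at most $\lambda/2\le0.303$, and the third at most $0.125\lambda^3\le0.028$.
\item In $b_2/\Gamma$, the first coefficient is at least $0.817$. The second has modulus at most $0.164\lambda^2\le0.1\lambda$, and the third at most $0.076\lambda^4\le0.011$.
\end{itemize}
By Eq.~(\ref{eq:mirror}), $-b_{-1}$ and $b_{-2}$ have the same coefficients with $H_2$ and $H_{-2}$ exchanged.
Define
\begin{equation}
\begin{gathered}
Q_2=\big(|H_2|^2+|H_{-2}|^2\big)^{1/2},\qquad Q_0=\sqrt2\,\lambda|H_0|,\\
\mu_m=\big(|b_m|^2+|b_{-m}|^2\big)^{1/2}/\Gamma .
\end{gathered}
\end{equation}
The triangle inequality in $\mathbb C^2$ gives
\begin{equation}
\begin{aligned}
\mu_2&\ge0.806\,Q_2-0.100\,Q_0,\\
\mu_1&\ge0.454\,Q_0-0.331\,Q_2 .
\end{aligned}
\end{equation}
The coefficient matrix has determinant greater than $0.3328$, and its inverse has positive entries.
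Hence
\begin{equation}\label{eq:inverse}
\begin{gathered}
Q_2\le1.37\mu_2+0.31\mu_1,\qquad Q_0\le\mu_2+2.43\mu_1,\\
\mu_1^2+\mu_2^2\le B/\Gamma^2 .
\end{gathered}
\end{equation}

\textit{Step 4: upper bound on $B_0$.}
We split the sequence $(\mathcal S_m)_{m\equiv0}$, whose norm is $\sqrt{B_0}$, into three parts.

The terms containing $S_{\pm1}$ or $S_{\pm2}$ are $H_{\pm2}S_1$ at $m=\pm3$ and $(H_{-2}-H_2)S_2$ at $m=0$.
Their norm is at most $aQ_2(1+\lambda^2/2)^{1/2}\le1.088\,aQ_2$.

In the remaining terms with $H_2$, each $|l|\ge4$ occurs at most once, and likewise for $H_{-2}$.
Their norm is at most
\[
\sqrt2\,Q_2\sum_{l\ge4}|S_l|\le\sqrt2\,aQ_2\Big(e^\lambda-1-\lambda-\frac{\lambda^2}2\Big)\le0.062\,aQ_2 .
\]

The terms with $H_0$ have norm at most
\[
\sqrt2\,|H_0|\Big(S_3+\sum_{l\ge6}|S_l|\Big)\le0.128\,\lambda\,aQ_0\le0.078\,aQ_0 .
\]

Adding the three parts and using Eq.~(\ref{eq:inverse}),
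\begin{equation}
\sqrt{B_0}\le a\,(1.15\,Q_2+0.078\,Q_0)\le a\,(1.66\mu_2+0.55\mu_1).
\end{equation}
The Cauchy--Schwarz inequality then gives $B_0\le3.06\,a^2B/\Gamma^2$.

\textit{Step 5: the noise.}
For any $S_o,S_a\ge0$ we have $N_{\rm s}/N_{\rm a}\le\max\{1,\cot^2(u/2)\}$.
Consider
\begin{equation}
\frac{u^2N_\cA}{c^2N_\cT}=u^2\Big(\frac{3N_{\rm s}}{N_{\rm a}}+\tan^2\frac u2\Big).
\end{equation}
This is at most $12+\pi^2/4$ for $u\le\pi/2$, and at most $6(2\pi/3)^2$ for $\pi/2\le u\le2\pi/3$.
Both values are below $26.4$.
By Eq.~(\ref{eq:IK}), $a^2/\Gamma^2\le(0.0902\,qu)^2/(12c^2)$.
Equation~(\ref{eq:rhoAT}) finally gives
\begin{equation}
\begin{aligned}
\rho_\cT^2&\le2\times3.06\times\frac{0.0902^2}{12}\times26.4\;q^2\rho_\cA^2\\
&\le0.110\,q^2\rho_\cA^2\le\frac{q^2}9\,\rho_\cA^2 .
\end{aligned}
\end{equation}
This proves the theorem.\hfill$\square$

% =======================================
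\section{Unequal arms and noises}\label{app:unequal}
Displace each S/C within the plane by at most $\epsilon L$, and multiply each noise PSD by a factor in $[1-\epsilon,1+\epsilon]$.
Let $\|H\|$ be the norm of the in-plane part of $H$.
For a population, $\|H\|$ and $Q_2$ denote root-mean-square values.

\begin{proposition}
For sufficiently small $\epsilon$ and all $0<u\le2\pi/3$, the TDI combinations $O'$ of the perturbed detector correspond one to one to the combinations $O$ of the ideal detector, with
\begin{equation}\label{eq:stable}
|\rho_{O'}-\rho_O|\le C\epsilon\,\frac{\|H\|}{Q_2}\,\rho_\cA .
\end{equation}
Here $C$ is an absolute constant.
The same bound holds for the usual unequal-arm $X$, $\cA$, and $\cE$.
\end{proposition}
\begin{proof}
Arm $j$ now has its own $u_j,c_j,s_j$, and Eq.~(\ref{eq:laser}) holds with these values.
The map $(\sigma_j,\delta_j)\mapsto(\sigma_js/s_j,\ \delta_jc/c_j)$ is therefore an exact bijection between the two sets of TDI combinations.
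The ratios $s_j/s$ and $c_j/c$ are $1+O(\epsilon)$ uniformly in $u$.
Hence $\mathcal N_{O'}=\mathcal N_O[1+O(\epsilon)]$.

By Eq.~(\ref{eq:sa}), the signals in $\eta_j^{\rm s}$ and $\eta_j^{\rm a}$ are $O(L\|H\|)$ and $O(uL\|H\|)$.
The displacement changes them by $O(\epsilon)$ times these bounds.
Since $N_{\rm a}\ge s^2N_{\rm s}$ and $s\ge u/\pi$, we have
\[
\mathcal N_O\ge2N_{\rm s}\left(|\sigma|^2+u^2|\delta|^2/\pi^2\right).
\]
The Cauchy--Schwarz inequality then gives $|\rho_{O'}-\rho_O|=O(\epsilon L\|H\|/\sqrt{N_{\rm s}})$.
On the other hand, $N_{\rm a}\le3N_{\rm s}$ implies $N_\cA\le3N_{\rm s}$.
Also $\Gamma=\sqrt3\sin u/u\ge0.716$, and Eq.~(\ref{eq:inverse}) gives $Q_2\le1.41\sqrt B/\Gamma$.
Thus $\rho_\cA\ge LQ_2/(2\sqrt{N_{\rm s}})$, which proves Eq.~(\ref{eq:stable}).

The usual unequal-arm Michelson combination is
\begin{multline*}
X=2ie^{-i(u_2+u_3)}\big[\sin u_3\,(c_2\eta_2^{\rm s}+is_2\eta_2^{\rm a})\\
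-\sin u_2\,(c_3\eta_3^{\rm s}-is_3\eta_3^{\rm a})\big].
\end{multline*}
It is $1+O(\epsilon)$ times the image of the ideal $X$, and the same holds for $Y$ and $Z$.
Since $\kappa_X\le3/2$ and $N_\cT\le N_\cA$, the ratio $\mathcal N_X/\mathcal N_\cA$ is bounded.
The usual $\cA$ and $\cE$ therefore differ from the images of the ideal ones by a relative amount $O(\epsilon)$ in the noise norm, and the bound follows.
\end{proof}

For an isotropic population of any one polarization, $\|H\|/Q_2$ is a finite constant.
The channels $\cA$ and $\cE$ then remain optimal to relative order $\epsilon$, uniformly down to $f=0$.
The proposition makes no claim about $(X+Y+Z)/\sqrt3$, which for unequal arms loses its null character at low frequencies~\cite{Hartwig,Zhang26}.
The role of the ideal $\cT$ is played by $\sum_j\eta_j^{\rm a}/c_j$.

\end{document}
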